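\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{On unicycle tracks: linearization, classification and real analytic examples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bicycle is modeled by a unit segment tangent to the path of its rear end, and a unicycle track is a curve along which it can be ridden with both wheels. We find all unicycle tracks in $\R^n$ that are infinite in both directions. Their nonlinear equation is equivalent, by explicit mutually inverse transformations, to the linear equation $u(t+1)=u(t)+u'(t)$. Consequently, these tracks are classified by rapidly decreasing sequences, with one term for each pair of conjugate roots of $e^\lambda=1+\lambda$, and a track is real analytic exactly when its sequence decays exponentially. In particular, the straight line is not the only real analytic unicycle track, which answers a question of Levi and Tabachnikov. We also prove that every plane unicycle track that is infinite in one direction, for example any of Finn's tracks, is a limit of real analytic ones.
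\end{abstract}

\section{Introduction} \label{intro}

A bicycle usually leaves two tracks. This paper is about the rides that leave only one, and it answers three questions.
\begin{enumerate}
\item What are all the curves that are their own front wheel tracks?
\item Can such a curve be real analytic without being straight?
\item If the ride has a beginning, how special are the real analytic single tracks among the smooth ones?
\end{enumerate}

We use the standard model, see \cite{FLT,LT}. If the rear wheel traces an immersed curve $\gamma$ in $\R^n$, $n\ge2$, then the front wheel traces
$$
T\gamma=\gamma+\frac{\gamma'}{|\gamma'|}.
$$
A {\it complete unicycle track} is a $C^2$ curve $\gamma(s)$, $s\in\R$, parameterized by arc length, such that
\begin{equation} \label{def}
\gamma(f(s))=\gamma(s)+\gamma'(s)
\end{equation}
for some continuous map $f:\R\to\R$. Self-intersections are allowed. Replacing $\R$ by $[0,\infty)$, we obtain the definition of a {\it one-sided} track.

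The first non-straight tracks are due to Finn \cite{Fi}. He takes an arc from $(0,0)$ to $(1,0)$ that has infinite order contact with the horizontal axis at both ends, and joins its images under the iterates of $T$. These tracks are one-sided and cannot be analytic. Levi and Tabachnikov \cite{LT} proved that they oscillate more and more, and ended their paper by asking whether the line is the only real analytic unicycle track.

Since then, Molodyk \cite{Mo} has shown that Finn's arcs cannot all be graphs, and Wagon \cite{Wa} has given numerical evidence for a one-sided spiral track. Velleman and Wagon \cite{VW} continued Finn's track backward. According to \cite[Section 1]{Wa}, cusps on this continuation were not excluded, and computations suggest that it has an asymptote. To our knowledge, the published literature contains neither an analytic example nor a classification.

Our answer to the first question is a recipe. Take a solution $u:\R\to\R^{n-1}$ of the linear equation
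\begin{equation} \label{lin}
u(t+1)=u(t)+u'(t)
\end{equation}
that tends to zero at $-\infty$, draw its graph, and apply $T$ repeatedly. {\it The resulting curves converge to a complete unicycle track, and every complete track is congruent to one obtained in this way.} There is no smallness assumption, and $u$ is recovered from the track by an explicit formula.

In Section \ref{prel} we show that every complete track approaches a line exponentially fast in the backward direction, and we give it a canonical parameter. Section \ref{linear} contains the classical description of the decaying solutions of (\ref{lin}):
\begin{equation} \label{series}
u(t)=\re\sum_{m\ge1}c_me^{\lambda_mt},\qquad e^{\lambda_m}=1+\lambda_m,\qquad c_m\in\C^{n-1}.
\end{equation}

The main results are Theorems \ref{main} and \ref{class} in Section \ref{proof}. They justify the recipe and show that the track is real analytic if and only if the $c_m$ decay exponentially. This answers the second question: a single term of (\ref{series}) already gives a non-straight analytic track, and there is an infinite-dimensional family of them.

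Linearizing a map by composing its iterates with the inverse iterates of its linear part is an old idea, going back to Koenigs and Poincar\'e; see \cite{St}, and \cite{Ne} for the version in terms of wave operators. The difficulty here is that $T$ loses a derivative at each step. We introduce a norm that controls all the lost derivatives at once, and we prove that every complete track is bounded in it.

In Section \ref{osc} we show that Finn's tracks of moderate slope extend backward without cusps, so they are covered by the classification. We also show that the first non-zero coefficient $c_m$ forces oscillation along the whole track.

Section \ref{onesided} answers the third question, by a separate argument: real analytic tracks are dense among all one-sided plane tracks. The conjectures of \cite{LT} on the amplitude, curvature and self-intersections of Finn's tracks are not treated here.

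\section{Preliminaries: the remote past of a track} \label{prel}

The velocity of $T\gamma$ is the sum of the orthogonal vectors $\gamma'$ and $(\gamma'/|\gamma'|)'$. Hence $T$ takes smooth immersed curves to smooth immersed curves, and analytic ones to analytic ones. It commutes with isometries and with increasing changes of parameter.

Let $\gamma(s)$ be a complete track. Denote by $\tau=\gamma'$ its unit tangent vector and by $\kappa=|\tau'|$ its curvature.

\begin{lemma} \label{smooth}
The maps $\gamma$ and $f$ are $C^\infty$, one has $f(s)\ge s+1$, and
\begin{equation} \label{basic}
\tau'=f'\,\tau\circ f-\tau,\qquad f'=\sqrt{1+\kappa^2}=\frac1{\langle\tau\circ f,\tau\rangle}.
\end{equation}
As $s\to-\infty$, one has $f(s)-s\to1$ and $f'(s)\to1$.
\end{lemma}

\paragraph{Proof.} Since $\gamma$ is locally an embedding and $\gamma\circ f$ is $C^1$, the map $f$ is $C^1$. Differentiating (\ref{def}) gives the first formula. It implies $f'^2=1+\kappa^2$ and $f'\langle\tau\circ f,\tau\rangle=1$. An arc is not shorter than its chord, so $|f(s)-s|\ge1$. A decreasing $f$ would have a fixed point, hence $f'>0$ and (\ref{basic}) holds. If $\tau$ and $f$ are $C^r$ then, by (\ref{basic}), so are $f'$ and $\tau'$. This proves smoothness.

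The function $f(s)-s$ is non-decreasing and has constant sign. Therefore it has a finite limit at one end of the line: at $-\infty$ if it is positive, and at $+\infty$ if it is negative. At this end the integral of $\sqrt{1+\kappa^2}-1$ converges. For each $\eps>0$ one has $\kappa\le\eps+C_\eps(\sqrt{1+\kappa^2}-1)$, so the total curvature of the arc between $s$ and $f(s)$ tends to zero. It follows that
$$
\tau(s)=\int_s^{f(s)}\tau=(f(s)-s)\,\tau(s)+o(1).
$$
Thus $f(s)-s\to1$, which excludes the negative case. Finally, $\langle\tau\circ f,\tau\rangle\to1$.
\proofend

The first paragraph of this proof also applies to one-sided tracks. They are smooth, with $f'\ge1$ and $f(s)\ge s+1$.

\begin{lemma} \label{decay}
One has $\kappa(s)=O(3^s)$ as $s\to-\infty$.
\end{lemma}

\paragraph{Proof.} Fix $s$, set $L=f(s)-s$, and let $\Pi$ be the orthogonal projection on $\tau(s)^\perp$. Taylor's formula for $\gamma(s+L)-\gamma(s)=\tau(s)$ and the first formula in (\ref{basic}) give, respectively,
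$$
0=\Pi\int_0^L(L-x)\,\tau'(s+x)\,dx,\qquad \tau'(s)=f'(s)\,\Pi\int_0^L\tau'(s+x)\,dx.
$$
Subtract $2f'(s)/L$ times the first equality from the second to obtain
$$
\kappa(s)\le f'(s)\int_0^L\Big|\frac{2x}L-1\Big|\,\kappa(s+x)\,dx.
$$
As $s\to-\infty$,
$$
f'(s)\int_0^L\Big|\frac{2x}L-1\Big|3^x\,dx\to\int_0^1|2x-1|\,3^x\,dx<\int_0^1|2x-1|(1+2x)\,dx=1.
$$
Choose $s_0$ so that the left hand side is less than 1 for $s\le s_0$. Then a positive maximum of $3^{-s}\kappa(s)$ on an interval $[s_1,f(s_0)]$ cannot be attained at a point $s\le s_0$. Since $s_1$ is arbitrary, the result follows.
\proofend

Denote by $\cD$ the class of smooth functions, scalar or vector valued, that are $O(3^t)$ as $t\to-\infty$ together with each of their derivatives. The subclass $\cD^\omega$ consists of those that extend holomorphically to a half-strip $\re t<a$, $|\im t|<b$, and are $O(3^{\re t})$ there.

Let ${\bf e}$ be the first basis vector of $\R^n$. A {\it normalized track} is an immersed curve $\gamma(t)$, $t\in\R$, such that
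\begin{equation} \label{norm}
\gamma(t+1)=T\gamma(t),\qquad \gamma(t)=t{\bf e}+z(t),\qquad z\in\cD.
\end{equation}
Since $|\gamma(t+1)-\gamma(t)|=1$, it has infinite length in both directions. So it becomes a complete track in the arc length parameter.

\begin{proposition} \label{normal}
{\rm (i)} Every complete track can be normalized by an isometry and an increasing change of parameter. The result is unique up to replacing $z(t)$ by $Qz(t+b)$, where $b\in\R$ and $Q$ is an orthogonal transformation fixing ${\bf e}$.

{\rm (ii)} The track is real analytic if and only if $z\in\cD^\omega$.
\end{proposition}

\paragraph{Proof.} (i) By Lemmas \ref{smooth} and \ref{decay}, after an isometry the functions $\gamma(s)-s{\bf e}$, $\tau-{\bf e}$ and $f(s)-s-1$ are $O(3^s)$. If the last two have this property along with their first $r$ derivatives, then (\ref{basic}) gives it for one more derivative. So all three belong to $\cD$. The map $g=f^{-1}$ therefore has the form $g(s)=s-1+\varphi(s)$ with $\varphi\in\cD$.

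The iterates of $g$ satisfy $g^j(s)\le s-j$, $0<(g^j)'\le1$, and
$$
\log(g^j)'=\sum_{i<j}(\log g')\circ g^i,\qquad \log g'\in\cD.
$$
By induction on $r\ge1$, the $r$th derivative of $g^j$ is bounded on every left half-line, uniformly in $j$. Set
\begin{equation} \label{abel}
t(s)=\lim_{j\to\infty}\,(g^j(s)+j)=s+\sum_{j\ge0}\varphi(g^j(s)).
\end{equation}
Then $t(s)-s\in\cD$, $t'=\prod_j g'\circ g^j>0$, and $t(f(s))=t(s)+1$. Thus $t$ is a diffeomorphism of $\R$, and (\ref{norm}) holds in this parameter.

Suppose that $\gamma$ and $\tilde\gamma$ are two normalizations. An isometry relating them preserves the oriented asymptote, so $\tilde\gamma(t)=Q\gamma(\psi(t))-b{\bf e}$, where $Q{\bf e}={\bf e}$ and $\psi(t)-t\to b$ at $-\infty$. By (\ref{norm}), $\gamma(\psi(t+1))=\gamma(\psi(t)+1)$. Near $-\infty$ the curve $\gamma$ is injective, so there $\psi(t)-t$ is periodic, and hence equal to $b$. Thus $\tilde\gamma(t)=Q\gamma(t+b)-b{\bf e}$ near $-\infty$. Applying $T$ extends this to all $t$.

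(ii) If $z\in\cD^\omega$, then $\gamma$ is analytic on a left half-line, and hence everywhere by (\ref{norm}).

Conversely, let $\gamma(s)$ be analytic, and let $|\tau(s)-{\bf e}|\le C3^s$ for $s\le0$. By (\ref{basic}), the function $w=\tau\circ g$ satisfies
\begin{equation} \label{ric}
w'=\tau-\langle\tau,w\rangle w,\qquad g'=\langle\tau,w\rangle.
\end{equation}
We extend the scalar product bilinearly to $\C^n$. The right hand side of the first equation is a polynomial that vanishes at $\tau=w={\bf e}$.

Take $s$ far to the left. Suppose that $\tau$ is holomorphic, with $|\tau-{\bf e}|\le M=5C3^{f(s)}$, in the disc of radius $\rho$ about $f(s)$. If $\rho$ is less than a suitable absolute constant, then the solution $w$ of (\ref{ric}) is holomorphic in this disc, and integration along the radii gives
$$
|w-{\bf e}|\le2|\tau(s)-{\bf e}|+M/6\le5C3^s.
$$
Here we used that $3^{f(s)-s}\to3$. Consequently $|g'-1|\le\eta$ in the disc, where $\eta=O(3^s)$. So $g$ is univalent there, and its image contains the disc of radius $(1-\eta)\rho$ about $s$. In the latter disc $\tau=w\circ g^{-1}$ is holomorphic and $|\tau-{\bf e}|\le5C3^s$. We have recovered the hypothesis one step further back.

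By compactness, the hypothesis holds with a common small $\rho$ for all centers in an interval $[s_0,f(s_0)]$ far to the left. Along the orbits of $g$ the numbers $\eta$ decrease geometrically, so the radii stay bounded below. Hence $\gamma(s)-s{\bf e}$ and $\varphi$ belong to $\cD^\omega$. On a smaller half-strip, $g^j(s)$ stays close to $s-j$, and the series (\ref{abel}) converges to a function with $t(s)-s\in\cD^\omega$. The inverse function has the same form, and thus $z\in\cD^\omega$.
\proofend

\section{The linear unicycle equation} \label{linear}

Identify ${\bf e}^\perp$ with $\R^{n-1}$. Let $\cL$ be the space of smooth solutions $u:\R\to{\bf e}^\perp$ of (\ref{lin}) that tend to zero at $-\infty$. The facts in this section belong to the classical theory of differential-difference equations \cite{BC}; we prove them in the form that we need.

\begin{lemma} \label{roots}
The function $\Delta(\lambda)=e^\lambda-1-\lambda$ has a double zero at the origin. Its other zeros are simple and form conjugate pairs $\lambda_m=\alpha_m+i\beta_m$ and $\bar\lambda_m$, $m\ge1$, with
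$$
2\pi m<\beta_m<2\pi m+\pi,\qquad 2\pi m<e^{\alpha_m}=O(m),\qquad \alpha_1<\alpha_2<\cdots.
$$
\end{lemma}

For example, $\lambda_1\approx2.089+7.461\,i$.

\paragraph{Proof.} At a zero one has $\Delta'(\lambda)=\lambda$, and the only real zero is $0$. A point $\alpha+i\beta$ with $\beta>0$ is a zero exactly when $\sin\beta>0$, $e^\alpha=\beta/\sin\beta$, and $G(\beta):=\beta\cot\beta-1-\log(\beta/\sin\beta)=0$. One has
$$
G'(\beta)=-\frac{\beta^2-2\beta\sin\beta\cos\beta+\sin^2\beta}{\beta\sin^2\beta}<0.
$$
Since $G(0+)=0$, there is no solution in $(0,\pi)$. On $(2\pi m,2\pi m+\pi)$ the function $G$ decreases from $+\infty$ to $-\infty$. The remaining claims follow from $e^\alpha\ge\beta$ and $e^{2\alpha}-(1+\alpha)^2=\beta^2$.
\proofend

A sequence is called {\it rapidly decreasing} if it is $O(m^{-r})$ for every $r$.

\begin{proposition} \label{expand}
Formula {\rm (\ref{series})} is a bijection between rapidly decreasing sequences in $\C^{n-1}$ and the space $\cL$. One has $\cL\subset\cD$, and $u\in\cD^\omega$ if and only if $|c_m|=O(e^{-\eps m})$ for some $\eps>0$.
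\end{proposition}

\paragraph{Proof.} By Lemma \ref{roots}, $|e^{\lambda_mt}|$ grows at most polynomially in $m$ on compact real intervals, and it is at most $3^{\re t}e^{\beta_m|\im t|}$ for $\re t\le0$. Hence a rapidly decreasing sequence gives an element of $\cL\cap\cD$, and an exponentially decaying one gives an element of $\cD^\omega$.

For the converse, set
$$
J_\zeta(u)=u(0)-\int_0^1e^{\zeta(1-x)}u(x)\,dx.
$$
If $u$ solves (\ref{lin}) and $\Delta(\lambda)=0$, integration by parts gives $J_\lambda(u')=\lambda J_\lambda(u)$. In particular, $J_\lambda(e^{\mu t})=0$ for every other zero $\mu$, whereas $J_\lambda(e^{\lambda t})=-\lambda$. So the coefficients in (\ref{series}) are unique. Moreover, for $\lambda\ne0$ and all $r$,
$$
|J_\lambda(u)|\le|\lambda|^{-r}(1+|e^\lambda|)\max_{[0,1]}|u^{(r)}|.
$$
Thus the numbers $c_m=-2J_{\lambda_m}(u)/\lambda_m$ decrease rapidly. If $u\in\cD^\omega$, then $u$ is analytic on $\R$ by (\ref{lin}), and taking $r$ to be a small multiple of $m$ gives exponential decay.

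Subtracting the series, it remains to show that $u\in\cL$ vanishes if $J_\lambda(u)=0$ at all non-zero roots of $\Delta$. For $\re\zeta<0$, let $U(\zeta)=\int_{-\infty}^0u(t)e^{-\zeta t}dt$. Equation (\ref{lin}) gives $\Delta(\zeta)U(\zeta)=J_\zeta(u)$, so $\zeta^2U$ extends to an entire function.

Consider the boundaries of the squares $|\re\zeta|,|\im\zeta|\le R$ with $R=2\pi m-\pi/2$ large. On them $|\Delta(\zeta)|\ge\frac12(1+|e^\zeta|)$; on the horizontal sides this holds because $|\im\Delta|=|e^\zeta|+R$. Hence $U$ is uniformly bounded on these contours, and $\zeta^2U$ is a polynomial of degree at most two. Since $U\to0$ as $\zeta\to-\infty$, the function $U$ is a combination of $\zeta^{-1}$ and $\zeta^{-2}$. So $u$ is affine for $t\le0$. It tends to zero, hence vanishes for $t\le0$, and then everywhere by (\ref{lin}).
\proofend

\section{Linearization and classification} \label{proof}

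\begin{theorem} \label{main}
Let $u\in\cL$, and let $\gamma_0(t)=t{\bf e}+u(t)$ be its graph. The curves
$$
\gamma_k(t)=(T^k\gamma_0)(t-k)
$$
converge, with all derivatives and uniformly on compact sets, to a normalized track $\Phi(u)$. The map $\Phi$ is a bijection from $\cL$ to the set of all normalized tracks. If $y$ is the component of a normalized track orthogonal to ${\bf e}$, then the corresponding element of $\cL$ is
\begin{equation} \label{inv}
u(t)=\lim_{k\to\infty}\Big(1+\frac d{dt}\Big)^ky(t-k).
\end{equation}
The track $\Phi(u)$ is real analytic if and only if $u\in\cD^\omega$.
\end{theorem}

We precede the proof with some notation and the main estimate. Let $P$ be the orthogonal projection on ${\bf e}^\perp$, and define the commuting operators
$$
D=\frac d{dt},\qquad (Sq)(t)=q(t-1),\qquad W=S(1+D),\qquad V=S(1+PD).
$$
Thus $V$ acts as $S$ on the first component of a vector function and as $W$ on the others. Equation (\ref{lin}) reads $Wu=u$. Write
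$$
\frac{{\bf e}+q}{|{\bf e}+q|}={\bf e}+Pq+N(q).
$$
The map $N$ is analytic near the origin, and its power series starts with quadratic terms. If a curve $\gamma$ has velocity ${\bf e}+q$, then the curve $(T\gamma)(t-1)$ has velocity
\begin{equation} \label{step}
{\bf e}+Vq+F(q),\qquad\mbox{where}\quad F(q)=SD\,N(q)=(W-S)N(q).
\end{equation}

Our norms depend on a base point $a\in\R$, an integer $r\ge0$ and a number $\eps>0$. For a smooth scalar function $q$ on $(-\infty,a]$, set
$$
[q](t)=\sum_{i=0}^r\frac{\eps^i}{i!}|q^{(i)}(t)|,\qquad \|q\|_0=\sup_{t\le a}3^{a-t}[q](t),
$$
$$
\|q\|_k=\max_{0\le i\le k}\|W^iq\|_0,\qquad \|q\|=\sup_k\|q\|_k.
$$
For vector functions, take the maximum over the components. By the Leibniz rule, $[q_1q_2]\le[q_1][q_2]$. The operator $S$ contracts each of the norms by a factor of at least 3.

The operator $W$ fixes the solutions of the linear equation. The point of the next lemma is that its powers contract products.

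\begin{lemma} \label{key}
For scalar functions $q_1,\dots,q_j$ with $j\ge2$, one has
\begin{equation} \label{prod}
\|W^k(q_1\cdots q_j)\|_0\le(7/9)^k\,\|q_1\|_k\cdots\|q_j\|_k.
\end{equation}
There are positive constants $C$ and $\delta_0$, depending only on $n$, such that for $\delta\le\delta_0$ and $k\ge0$,
\begin{align}
\|W^k(F(q)-F(\tilde q))\|_0&\le C\delta\,(7/9)^k\|q-\tilde q\|_{k+1}
&&\mbox{if }\ \|q\|_{k+1},\|\tilde q\|_{k+1}\le\delta, \label{estW}\\
\|V^k(F(q)-F(\tilde q))\|&\le C\delta\,(7/9)^k\|q-\tilde q\|
&&\mbox{if }\ \|q\|,\|\tilde q\|\le\delta. \label{estV}
\end{align}
\end{lemma}

\paragraph{Proof.} Let $A=1+D$. For $i\le k$ and $t\le a$,
$$
[A^iq](t-k)=[W^iq](t-k+i)\le3^{t-a}\,3^{i-k}\,\|q\|_k.
$$
On a product of $j$ factors, $A$ acts as $A_1+\dots+A_j-(j-1)$, where $A_l$ is $A$ applied to the $l$th factor. Expanding the $k$th power of this sum, we find
$$
[A^k(q_1\cdots q_j)](t-k)\le3^{j(t-a)}\Big(\frac{3j+(j-1)}{3^j}\Big)^k\|q_1\|_k\cdots\|q_j\|_k.
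$$
Since $(4j-1)/3^j\le7/9$ for $j\ge2$, this proves (\ref{prod}).

Expand $N$ in its power series. If $\delta_0$ is small, the series may be differentiated termwise after substituting $q$ or $\tilde q$. The difference of the values of a monomial of degree $j$ at $q$ and at $\tilde q$ is a sum of $j$ products, each containing one component of $q-\tilde q$. Applying (\ref{prod}) and summing over the monomials gives
$$
\|W^k(N(q)-N(\tilde q))\|_0\le C'\delta\,(7/9)^k\|q-\tilde q\|_k\qquad\mbox{if }\ \|q\|_k,\|\tilde q\|_k\le\delta.
$$
Now (\ref{estW}) follows from $W^kF=W^{k+1}N-SW^kN$. It implies (\ref{estV}), because $V^k$ acts on each component as $W^k$ or as $S^k$, and $1/3<7/9$.
\proofend

\paragraph{Proof of Theorem \ref{main}.} Fix $\delta\le\delta_0$ with $20C\delta\le1$ and $2n\delta\le1$. Note that $F(0)=0$ and $\sum_{i\ge0}(7/9)^i=9/2$.

Call the parameters $(a,r,\eps)$ {\it admissible} for $q$ if $\|q\|_0\le\delta/4$. If $q\in\cD$, then for all sufficiently negative $a$ one has $\sup_{t\le a}3^{a-t}|q(t)|<\delta/4$. For such a fixed $a$ and any $r$, all sufficiently small $\eps$ are admissible. If $q\in\cD^\omega$, then by Cauchy's estimates a single pair $(a,\eps)$ is admissible for all $r$.

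\medskip
{\it Step 1: convergence.} Let $u\in\cL$, and choose parameters admissible for $u'$. By induction, $\gamma_k(t)-t{\bf e}\in\cD$. Write $\gamma_k'={\bf e}+q_k$. We have $q_0=u'$ and $Vq_0=Wq_0=q_0$, so $\|q_0\|=\|q_0\|_0\le\delta/4$. By (\ref{step}),
\begin{equation} \label{duh}
q_k=u'+\sum_{i=0}^{k-1}V^iF(q_{k-1-i}).
\end{equation}
Induction and (\ref{estV}) give $\|q_k\|\le\delta/4+\frac92C\delta^2\le\delta/2$. The differences $d_k=\|q_{k+1}-q_k\|$ then satisfy
$$
d_k\le C\delta^2(7/9)^k+C\delta\sum_{i=0}^{k-1}(7/9)^id_{k-1-i}.
$$
Since $\sum_{i<k}(7/9)^i(8/9)^{k-1-i}\le9\,(8/9)^k$, another induction yields
\begin{equation} \label{rate}
d_k\le\delta\,(8/9)^k.
\end{equation}

Here $r$ is arbitrary and $a$ does not depend on it. Hence $q_k$ converges on $(-\infty,a]$, with all derivatives and with the weight $3^{-t}$, to a function $q\in\cD$. By (\ref{rate}), $\|q_k-q\|\to0$. Integrating from $-\infty$, we see that $\gamma_k$ converges on this half-line to an immersed curve. The identity $\gamma_{k+j}(t)=(T^j\gamma_k)(t-j)$ extends the convergence to $\R$ and shows that the limit $\Phi(u)$ satisfies (\ref{norm}). Passing to the limit in (\ref{duh}), we obtain
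\begin{equation} \label{fix}
q=u'+\sum_{i\ge0}V^iF(q),\qquad\|q\|\le\delta.
\end{equation}
By (\ref{estV}), the sum is Lipschitz in $q$ with constant $\frac92C\delta<1/4$. Therefore (\ref{fix}) has only one solution on $(-\infty,a]$.

If $u\in\cD^\omega$, take $\eps$ independent of $r$. Then each component of $q$ satisfies $\sum_{i\ge0}\eps^i|q^{(i)}(t)|/i!\le\delta\,3^{t-a}$ for all $t\le a$. So $q\in\cD^\omega$, and $\Phi(u)$ is analytic.

\medskip
{\it Step 2: every track has bounded norm.} Now let $\gamma$ be an arbitrary normalized track. Write $\gamma'={\bf e}+q$ and $q=p\,{\bf e}+h$, where $h=y'$. We claim that $\|q\|\le\delta/2$ for any parameters admissible for $q$.

By (\ref{step}), $q=Vq+F(q)$. Iterating the orthogonal component of this equation gives
\begin{equation} \label{perp}
W^kh=h-\sum_{i=0}^{k-1}W^iPF(q).
\end{equation}
For $p$ we need an equation that does not lose a derivative. The vector $\gamma'(t)-\gamma'(t-1)$ is the derivative of the unit tangent at $t-1$, so it is orthogonal to $\gamma'(t-1)$. That is,
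\begin{equation} \label{par}
p-Sp=-\langle q-Sq,Sq\rangle.
\end{equation}

Fix $k$, and suppose that $\|q\|_k\le\delta$. Then (\ref{perp}) and (\ref{estW}) give $\|h\|_k\le\delta/4+\frac92C\delta^2$, while (\ref{par}) and (\ref{prod}) give $\frac23\|p\|_k\le\frac49n\delta^2$. Thus
\begin{equation} \label{boot}
\|q\|_k\le\delta\quad\mbox{implies}\quad\|q\|_k\le\delta/2.
\end{equation}
Move the base point $a$ to the left, keeping $r$ and $\eps$. The parameters remain admissible. Since $q\in\cD$, the number $\|q\|_k$ varies continuously and tends to zero. By (\ref{boot}) it omits the interval $(\delta/2,\delta]$, so it was at most $\delta/2$ from the start. As $k$ is arbitrary, the claim is proved.

\medskip
{\it Step 3: the inverse map.} By Step 2 and (\ref{estW}), the right hand side of (\ref{perp}) converges in the norm $\|\cdot\|_0$ as $k\to\infty$, for every $r$. Integrating from $-\infty$, we conclude that $W^ky$ converges with all derivatives on $(-\infty,a]$. The identity $W^{k+j}y=W^jW^ky$ extends the convergence to $\R$. The limit $u$ belongs to $\cD$ and satisfies $Wu=u$. So (\ref{inv}) defines an element of $\cL$.

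If $\gamma$ is analytic, then $q\in\cD^\omega$ by Proposition \ref{normal}. We may then take $\eps$ independent of $r$, and the bound $\|u'\|_0\le\delta/2$ shows that $u\in\cD^\omega$.

The limit of (\ref{perp}) is the orthogonal component of equation (\ref{fix}). The component along ${\bf e}$ follows by iterating $p=Sp+\langle F(q),{\bf e}\rangle$, since $S^kp\to0$. So $q$ solves (\ref{fix}). Take parameters admissible for both $q$ and $u'$. By the uniqueness in Step 1, $\gamma=\Phi(u)$ on a left half-line, and hence everywhere by (\ref{norm}). Thus $\Phi$ is surjective.

Finally, if $\gamma=\Phi(u)$ for a given $u\in\cL$, then comparing (\ref{fix}) with (\ref{perp}) shows that $W^kh\to u'$. So (\ref{inv}) recovers $u$, and $\Phi$ is injective.
\proofend

\begin{theorem} \label{class}
Congruence classes of complete unicycle tracks in $\R^n$ are in one-to-one correspondence with rapidly decreasing sequences $c_1,c_2,\ldots\in\C^{n-1}$, considered up to the transformations
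$$
c_m\mapsto e^{\lambda_mb}Qc_m,\qquad b\in\R,\quad Q\in O(n-1).
$$
The straight line corresponds to the zero sequence. A track is real analytic if and only if $|c_m|=O(e^{-\eps m})$ for some $\eps>0$. Every complete track is a limit of complete real analytic tracks, with all derivatives and uniformly on compact sets.
\end{theorem}

\paragraph{Proof.} Formula (\ref{inv}) commutes with shifts of $t$ and with orthogonal transformations of ${\bf e}^\perp$. So all the statements but the last follow from Propositions \ref{normal} and \ref{expand} and Theorem \ref{main}.

For the last one, let $u_j$ be the partial sums of (\ref{series}). For each $r$ they have common admissible parameters, with $a$ independent of $r$. Hence the convergence (\ref{rate}) is uniform in $j$. Each $\gamma_k$ depends continuously on $u$, so $\Phi(u_j)\to\Phi(u)$ on compact subsets of $(-\infty,a]$, and then on all compact sets by (\ref{norm}).
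\proofend

\begin{corollary} \label{answer}
There exist non-straight real analytic unicycle tracks in the plane, infinite in both directions. One of them is the limit of the iterated front tracks of the graph $y=e^{\alpha_1x}\cos\beta_1x$.
\end{corollary}

\begin{remark}
{\rm The base 3 has to serve two purposes. With a base $\rho$, Lemma \ref{key} requires $2\rho+1<\rho^2$, that is, $\rho>1+\sqrt2$. Lemma \ref{decay} shows that every complete track straightens out faster than this. For this reason the linearization applies to all tracks.}
\end{remark}

\section{Backward extension and oscillation of tracks} \label{osc}

A one-sided track can be smoothly parameterized so that $\gamma(t+1)=T\gamma(t)$ for $t\ge0$. To do so, choose $t(s)$ on $[0,f(0)]$ with matching jets at the ends, and extend it by $t\circ f=t+1$. The arc $\gamma[0,1]$ is called the {\it seed}.

\begin{proposition} \label{extend}
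If any two tangent vectors of the seed make an acute angle, then the one-sided track extends uniquely to a complete one.
\end{proposition}

\paragraph{Proof.} Let $K$ be the closed convex cone spanned by the tangent vectors of the seed. Any two non-zero vectors of $K$ have a positive scalar product. The unit vector $w(t)=\gamma(t+1)-\gamma(t)$ must satisfy
$$
w'(t)=\gamma'(t+1)-v(t)w(t),\qquad v(t)=\langle\gamma'(t+1),w(t)\rangle.
$$
This equation preserves the unit sphere, so it continues $w$ uniquely to $[-1,0]$. Then $\gamma(t)=\gamma(t+1)-w(t)$ is a smooth extension of the track, with $\gamma'=vw$. We need to show that $v>0$. For $t\in[-1,0]$,
$$
w(t)=\int_0^{t+1}\gamma'(x)\,dx+\int_t^0v(x)w(x)\,dx.
$$
View this as a linear Volterra equation for $w$. Its first term lies in $K$. If $v\ge0$ on $[t,0]$, then all the successive approximations lie in $K$ on this interval. So $w(t)\in K$, and hence $v(t)>0$. Since $v(0)>0$, it follows that $v$ never vanishes. The new seed $\gamma[-1,0]$ has its tangent vectors in $K$, and we can repeat the argument.
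\proofend

\begin{remark}
{\rm This applies to Finn's track whenever its seed is a graph with slope less than 1 in absolute value. By Proposition \ref{normal}, every cusp-free backward continuation has an asymptote, as observed numerically in \cite{Wa}. There is no conflict with \cite[Corollary 5.3]{LT}, which rules out indefinite backward continuation by arcs that are again infinitely tangent to the horizontal axis at their ends.}
\end{remark}

The next statement is reminiscent of the Sturm--Hurwitz theorem on the zeros of a periodic function without low harmonics.

\begin{proposition} \label{sturm}
Let $\gamma(t)=t{\bf e}+z(t)$ be a non-straight normalized track, and let $c_m$ be its first non-zero coefficient. Then, with all derivatives,
$$
z(t)=\re\,(c_me^{\lambda_mt})+o(e^{\alpha_mt}),\qquad t\to-\infty.
$$
If $n=2$ then, at every moment of the ride, the arc of the track between the two wheels meets the asymptote at least $2m$ times.
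\end{proposition}

\paragraph{Proof.} Equation (\ref{fix}) gives $\|q\|\le2\|u'\|_0$. Applying (\ref{estV}) with $\|q\|$ in place of $\delta$, we get $\|q-u'\|_0\le18C\|u'\|_0^2$. Let $a\to-\infty$ with $r$ and $\eps$ fixed. Then $\|u'\|_0=O(e^{\alpha_ma})$, so $[q-u'](a)=O(e^{2\alpha_ma})$. Together with $\alpha_{m+1}>\alpha_m$, this proves the asymptotic formula.

Let $n=2$. Near $-\infty$ the zeros of $y$ are simple, and their spacing tends to $\pi/\beta_m$. Since $2m<\beta_m/\pi<2m+1$, we can number consecutive zeros $t_i$, $i\le2m+1$, so that
\begin{equation} \label{lace}
t_i+1<t_{i+2m+1}<t_{i+1}+1
\end{equation}
for all $i\le0$. We now use the Rolle argument of \cite{LT}. If $s$ is arc length, then $y(t+1)=e^{-s}\frac d{ds}(e^sy(t))$. So $y(t+1)$ vanishes somewhere between any two zeros of $y(t)$. This allows us to choose further zeros, one at a time, so that (\ref{lace}) holds for all integers $i$. They increase to $+\infty$. If $t_i\le t<t_{i+1}$, then $t_{i+1},\dots,t_{i+2m}$ lie in $(t,t+1)$.
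\proofend

\section{Analytic approximation of one-sided tracks} \label{onesided}

A one-sided track need not have a remote past, so the method of Section \ref{proof} does not apply to it. Nevertheless, the following holds.

\begin{theorem} \label{dense}
Every one-sided unicycle track in the plane is a limit of real analytic one-sided tracks, with all derivatives and uniformly on compact sets.
\end{theorem}

Any compact smooth immersed arc can be included in a seed for Finn's construction. Hence we have:

\begin{corollary}
Every compact smooth immersed plane arc is a $C^\infty$ limit of arcs of real analytic unicycle tracks.
\end{corollary}

We shall use Mergelyan's theorem \cite[Theorem 20.5]{Ru}: if a compact set $K\subset\C$ has connected complement, then every function continuous on $K$ and holomorphic in its interior is a uniform limit of polynomials.

\paragraph{Proof of Theorem \ref{dense}.} Parameterize the track as in Section \ref{osc}, identify the plane with $\C$, and write $\gamma'=e^{\omega+i\theta}$ and $X=(\omega,\theta)$. Let $\kappa=\theta'e^{-\omega}$ be the signed curvature. Then $(T\gamma)'=(1+i\kappa)\gamma'$. Hence $\gamma(t+1)=T\gamma(t)$ is equivalent to the two conditions
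\begin{gather}
X(t+1)=\Psi X(t),\qquad \Psi X:=\Big(\omega+\tfrac12\log(1+\kappa^2),\ \theta+\arctan\kappa+2\pi\nu\Big), \label{glue}\\
B(X):=\int_0^1e^{\omega+i\theta}dt-e^{i\theta(0)}=0, \label{close}
\end{gather}
where $\nu$ is an integer, which we fix.

Suppose that $X$ is analytic near $[0,1]$, satisfies (\ref{glue}) near $t=0$, and satisfies (\ref{close}). Then the images of the seed under the iterates of $T$ join into an analytic track. Since $T$ is continuous from $C^{r+1}$ to $C^r$, it suffices to approximate the given $X$ by such functions in $C^r[0,1]$, for an arbitrary $r\ge2$. We shall approximate by polynomials and then correct the error in (\ref{glue}) and (\ref{close}).

\medskip
{\it Step 1: analytic ends.} Let $X_0$ be the Taylor polynomial of $X$ at $0$ of degree $r+1$. Then $\Psi X_0(t-1)$ has the same $r$-jet at $t=1$ as $X$. Using cutoff functions on short intervals, replace $X$ by $X_0$ near $0$ and by $\Psi X_0(t-1)$ near $1$. This is an arbitrarily small change in $C^r$. Restore (\ref{close}) by adding to $e^{\omega+i\theta}$ a small complex multiple of a bump function supported near $1/2$.

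We may thus assume that $X$ is holomorphic near the closures of a disc $U=\{|t|<\rho\}$, $\rho<1/4$, and of $U+1$, and that (\ref{glue}) holds on $\bar U$. Decreasing $\rho$, we also have $|\im\kappa|<1/2$ on $\bar U$. In this strip both functions of $\kappa$ in (\ref{glue}) are holomorphic.

\medskip
{\it Step 2: function spaces.} For $j=1,2$, let $H^j$ be the Banach algebra of holomorphic functions in $U$, real on the real axis, whose boundary values belong to the Sobolev space $H^j(\partial U)$. Set
$$
Y_0=H^1\times H^2,\qquad Y_1=H^1\times H^1,\qquad K=\bar U\cup[0,1]\cup(\bar U+1).
$$
Let $E$ be the real Banach space of continuous maps $Z:K\to\C^2$, real on $[0,1]$, with $Z|_U\in Y_0$ and $Z(\cdot+1)|_U\in Y_1$. Its norm is the sum of these two norms and the supremum norm. The map
$$
\cF(Z)=\big(Z(\cdot+1)|_U-\Psi(Z|_U),\ B(Z)\big)\in Y_1\times\C
$$
is continuously differentiable near $X\in E$, and $\cF(X)=0$.

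Let $\Omega$ be the union of $U$, $U+1$ and a rectangle $0<\re t<1$, $|\im t|<\eta$; the small number $\eta$ is specified below. Let $E_0\subset E$ consist of the maps that extend to bounded holomorphic maps on $\Omega$, with $\sup_\Omega$ added to the norm.

Suppose that $Z\in E$ is holomorphic near the two closed discs and smooth on $[0,1]$. Apply Mergelyan's theorem to $Z^{(r)}$, symmetrize under conjugation, and integrate $r$ times. We get real polynomials converging to $Z$ both in $E$ and in $C^r[0,1]$. Such $Z$ are dense in $E$, and therefore $E_0$ is dense in $E$.

\medskip
{\it Step 3: the differential $L=d\cF(X)$ maps $E_0$ onto $Y_1\times\C$.} The first component of $L$ is $L_1h=h(\cdot+1)-\Psi_*h$, where $\Psi_*=d\Psi(X)$. On the whole of $E$ the operator $L$ is surjective: take $h=0$ on $U$, prescribe $h$ on $U+1$, and adjust the second component by bump functions between the discs. Hence $L(E_0)$ is dense.

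We shall construct a bounded operator $g\mapsto h$ from $Y_1$ to $E_0$ such that $L_1h=g$ up to a compact operator applied to $g$. Then, by the Fredholm alternative, $L(E_0)$ contains a closed subspace of finite codimension. So it is closed, and the claim follows.

The operator $\Psi_*$ has a bounded right inverse $R:Y_1\to Y_0$. Indeed, the equation $\Psi_*(\xi,\varphi)=(g_1,g_2)$ is equivalent to
\begin{equation} \label{ode}
\varphi'+e^\omega\varphi=e^\omega(g_2+\kappa g_1),\qquad\xi=g_1-\kappa(g_2-\varphi),
\end{equation}
and we take the solution with $\varphi(0)=0$. The coefficients here come from $X_0$, so they are entire functions.

For a function $\psi$ on $\partial U$, let
$$
\cC\psi(t)=\frac1{2\pi i}\oint_{\partial U}\frac{\psi(\zeta)\,d\zeta}{\zeta-t}.
$$
This function is holomorphic outside the support of $\psi$. Restricted to $U$, the operator $\cC$ is bounded in the Sobolev norms and reproduces holomorphic functions. All the cutoffs below are smooth and symmetric under conjugation, so reality is preserved.

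Let $\chi$ be a cutoff on $\partial U$, equal to 1 near the point $\rho$ and supported in $\re t>0$. In $U$ we have $g=g_-+g_+$, where
$$
g_-=\cC(\chi g),\qquad g_+=\cC((1-\chi)g).
$$
The function $h_-(t)=g_-(t-1)$ belongs to $E_0$. It is holomorphic in a fixed neighborhood of $\bar U$, so the operator $g\mapsto h_-|_U\in Y_0$ is compact. Hence $L_1h_-=g_-$ up to a compact operator.

The function $g_+$ extends holomorphically to $U\cup U'$, where $U'$ is a fixed small disc about the point $\rho$. By (\ref{ode}), so does $v=-Rg_+$, with bounds proportional to the norm of $g$. Take another cutoff $\chi_1$ on $\partial U$, equal to 1 near $\rho$ and supported in $U'$, and set $h_+=\cC((1-\chi_1)v)$. Choose $\eta$ so small that the closed rectangle does not meet the support of $1-\chi_1$. Then $h_+\in E_0$.

In $U$ one has $h_+=v-\cC(\chi_1v)$. The function $\chi_1v$ is bounded in $C^3(\partial U)$ by a multiple of the norm of $g$, so $g\mapsto\cC(\chi_1v)\in Y_0$ is compact. The operator $g\mapsto h_+(\cdot+1)\in Y_1$ is compact as well, because $h_+$ is holomorphic near $\bar U+1$. Hence $L_1h_+=-\Psi_*v=g_+$ up to a compact operator, and $h=h_-+h_+$ is as required.

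\medskip
{\it Step 4: correction.} By the open mapping theorem, there is $M$ such that every equation $Lh=g$ with $g\in Y_1\times\C$ has a solution with $\|h\|_{E_0}\le M\|g\|$. In a neighborhood of $X$ in $E$, the map $\cF-L$ has Lipschitz constant at most $1/(2M)$. Let $X_j$ be real polynomials converging to $X$ in $E$ and in $C^r[0,1]$.

We apply the Lyusternik--Graves iteration \cite{Gr}. Start from $Z=X_j$, and repeatedly add to $Z$ such a solution of $Lh=-\cF(Z)$. For large $j$ each step at least halves $\|\cF(Z)\|$. The corrections therefore sum to an element $h_j\in E_0$ with
$$
\cF(X_j+h_j)=0,\qquad\|h_j\|_{E_0}\le2M\|\cF(X_j)\|\to0.
$$
The functions $X_j+h_j$ are holomorphic in the neighborhood $\Omega$ of $[0,1]$, and they satisfy (\ref{glue}) and (\ref{close}). By Cauchy's estimates, they converge to $X$ in $C^r[0,1]$.
\proofend

The coefficients $c_m$ determine a complete track, but they describe its past much more directly than its future. Is the track of Corollary \ref{answer} dense in the plane?

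\end{document}
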